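\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\lv}{{}^{\vee}\!}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\fp}{\mathfrak{p}}
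\newcommand{\rot}{\mathrm{rot}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\title{Frobenius monoidal functors from ambidextrous coHopf adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U:\C\to\D$ be a strong monoidal functor between arbitrary monoidal categories, and let $U\dashv R$ be a coHopf adjunction. We prove that if $R$ is also left adjoint to $U$, in any way at all, then $R$ is Frobenius monoidal exactly when $R(\unit)$ has a dual. For rigid abelian categories, $R$ is Frobenius monoidal exactly when it is exact and $R(\unit)$ is a Frobenius algebra. We then decide when $R$ is separable, special, pivotal or ribbon. This strengthens three of the four cases of a theorem of Yadav and corrects the fourth: for pivotal $U$, the functor $R$ is pivotal exactly when $R(\unit)$ is Frobenius in the Drinfeld center, and a $16$-dimensional Hopf algebra shows that symmetry of $R(\unit)$ is not enough. As an application, induction along every Frobenius extension of Hopf algebras with bijective antipodes is Frobenius monoidal.
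\end{abstract}

\maketitle

\section{Introduction}

Frobenius monoidal functors \cite{DP} transport dualities and Frobenius algebras from one monoidal category to another. A natural supply of candidates is given by the right adjoints $R$ of strong monoidal functors $U:\C\to\D$, and one would like to read off the properties of $R$ from the single algebra $R(\unit)$. For a coHopf adjunction $U\dashv R$ satisfying a descent condition, Balan \cite{Bal} proved that $R$ is Frobenius monoidal when $R(\unit)$ is Frobenius. Yadav \cite[Theorem~1.1]{Yad} stated separable, special, pivotal and ribbon versions, for $\C,\D$ abelian and $R$ exact and faithful.

Later work starts instead from a \emph{Frobenius functor} $U$, that is, one for which $R$ is also a left adjoint. Flake, Laugwitz and Posur \cite{FLP1} showed that $R$ is then Frobenius monoidal provided that the two adjunctions have mutually inverse projection formula morphisms. In \cite{FLP2} they verified this proviso for Frobenius extensions of Hopf algebras of right integral type. For finite tensor categories, Jaklitsch and Yadav \cite{JY} proved that $U$ is a Frobenius functor if $R$ is Frobenius monoidal, and conversely if $R$ is exact and faithful.

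We show that the compatibility required in \cite{FLP1} can always be arranged once $R(\unit)$ has a dual. With it we obtain the following result. In the statement, $R$ carries its canonical monoidal structure, and the question is whether this extends to a Frobenius monoidal structure of the indicated kind.

\begin{theorem}\label{thm:intro1}
Let $U:\C\to\D$ be a strong monoidal functor between monoidal categories, and let $U\dashv R$ be a coHopf adjunction. Assume \emph{any one} of the following:
\begin{enumerate}
\item[\upshape(A)] $R$ is also left adjoint to $U$;
\item[\upshape(B)] $\D$ is abelian and $R$ is faithful;
\item[\upshape(C)] $\C$ and $\D$ are rigid, $\D$ is abelian, and $R$ preserves epimorphisms.
\end{enumerate}
Then, in each row below, the properties in the last two columns are equivalent.
\begin{center}
{\small\upshape
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Further input & The algebra $R(\unit)$ is & The functor $R$ is\\
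\hline
Thm.~\ref{thm:frob} & none & Frobenius & Frobenius monoidal\\
Thm.~\ref{thm:frob} & (A) holds & dualizable & Frobenius monoidal\\
Thm.~\ref{thm:sep} & $R$ faithful & dualizable and separable & separable Frob.\\
Thm.~\ref{thm:sep} & $R$ faithful & special Frobenius & special Frob.\\
Thm.~\ref{thm:piv} & $\C,\D,U$ pivotal & Frobenius in $\Z(\C)$ & pivotal Frob.\\
Thm.~\ref{thm:ribbon} & $\C,\D,U$ ribbon & Frobenius & ribbon Frob.\\
\hline
\end{tabular}}
\end{center}
\end{theorem}

The setting of \cite{Yad} is a special case of (B), and under (B) the first row is Balan's theorem. Compared with \cite{Yad}, the separable row no longer assumes a Frobenius structure on $R(\unit)$, and the ribbon row no longer assumes symmetry.

The pivotal row is a correction. It is asserted in \cite[Theorem~1.1]{Yad} that $R$ is pivotal as soon as $R(\unit)$ is symmetric Frobenius in $\C$. Example~\ref{ex:counter} shows that this fails, even for finite tensor categories. The two-sided compatibility which replaces symmetry was introduced in \cite{FLP1} in order to lift $R$ to Drinfeld centers. It is called the $\ot$-Frobenius property in \cite{JY}, where it is shown, for finite tensor categories, to suffice for the transfer of pivotal module categories and of exact symmetric Frobenius algebras. We prove that it is necessary and sufficient for $R$ to be pivotal, and that it is automatic when $R(\unit)$ is separable.

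For rigid categories, no standing hypothesis remains.

\begin{theorem}\label{thm:intro2}
Let $U:\C\to\D$ be a strong monoidal functor between rigid categories, with right adjoint $R$. Then $R$ is Frobenius monoidal if and only if $U$ is a Frobenius functor. If $\C$ and $\D$ are also abelian, then:
\begin{enumerate}
\item[\upshape(i)] $R$ is Frobenius monoidal if and only if $R$ is exact and $R(\unit)$ is a Frobenius algebra;
\item[\upshape(ii)] $R$ is separable Frobenius if and only if $R$ is faithful and $R(\unit)$ is a separable algebra;
\item[\upshape(iii)] for $\C,\D,U$ pivotal, $R$ is pivotal Frobenius if and only if $R$ is exact and $R(\unit)$ is a Frobenius algebra in $\Z(\C)$.
\end{enumerate}
\end{theorem}

Our second application concerns categories that are not rigid. It removes the hypothesis ``finite-dimensional, pointed, or of right integral type'' from \cite[Theorem~A]{FLP2}.

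\begin{theorem}\label{thm:intro3}
Let $K\subset H$ be a Frobenius extension of Hopf algebras with bijective antipodes over a field. Then the induction functor $H\ot_K-$ is Frobenius monoidal. Moreover, the extension is of right integral type in the sense of \cite{FMS}.
\end{theorem}

\begin{remark}
The examples in Section~\ref{subsec:sharp} show that the coHopf condition cannot be dropped from Theorem~\ref{thm:intro1}, and they delimit (B) and (C). One point is left open: we do not know whether $R(\unit)$ is automatically dualizable under (A). This would follow from the assertion, made without proof in \cite[\S2.2]{Bal}, that an algebra $A$ is Frobenius whenever $A\ot-$ is a Frobenius monad. We can justify that assertion only for dualizable $A$, and we do not use it. For the underlying difficulty, see \cite{HZ}.
\end{remark}

Section~\ref{sec:background} fixes conventions. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:intro2} and~\ref{thm:intro3} in Section~\ref{sec:application}.

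\section{Background on monoidal categories}\label{sec:background}

Monoidal categories are taken to be strict, and the constraints of strong monoidal functors are suppressed. We write $\C(W,X)$ for the set of morphisms $W\to X$ in $\C$, and often $X$ for $\id_X$. The letter $\kk$ denotes a field.

\subsection{Duality and algebras}
A pairing $b:V\ot X\to\unit$ is \emph{perfect} if some \emph{copairing} $d:\unit\to X\ot V$ satisfies the snake relations with it. Left duals come with maps $\ev_X:\lv X\ot X\to\unit$ and $\coev_X:\unit\to X\ot\lv X$. Right duals come with $\tev_X:X\ot X^\vee\to\unit$ and $\tcoev_X:\unit\to X^\vee\ot X$. We call an object \emph{dualizable} if it has a dual on at least one side. A category is \emph{rigid} if all objects have duals on both sides.

Let $(A,m,u)$ be an algebra. A \emph{Frobenius form} on $A$ is a morphism $\nu:A\to\unit$ such that $\nu m$ is perfect. Taking the counit is a bijection from Frobenius algebra structures $(A,m,u,\Delta,\nu)$ to Frobenius forms \cite{Str}. The copairing of $\nu m$ is $d=\Delta u$, and
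\begin{equation}\label{eq:casimir}
(m\ot A)(A\ot d)=(A\ot m)(d\ot A),
\end{equation}
both sides being $\Delta$.

An algebra is \emph{separable} if there is a morphism $d:\unit\to A\ot A$ satisfying \eqref{eq:casimir} and $md=u$. A Frobenius algebra is \emph{separable Frobenius} if $m\Delta=\id$, that is, if its copairing satisfies $md=u$. In a $\kk$-linear category it is \emph{special} if, in addition, $\nu u\in\kk^\times\id_\unit$.

\subsection{Frobenius monoidal functors}
A functor $F$ with a monoidal structure $(F_2,F_0)$ and a comonoidal structure $(F^2,F^0)$ is \emph{Frobenius monoidal} if
\begin{align*}
(FX\ot F_2(Y,Z))(F^2(X,Y)\ot FZ)&=F^2(X,Y\ot Z)\,F_2(X\ot Y,Z),\\
(F_2(X,Y)\ot FZ)(FX\ot F^2(Y,Z))&=F^2(X\ot Y,Z)\,F_2(X,Y\ot Z).
\end{align*}
It is \emph{separable} if $F_2F^2=\id$, and \emph{special} if also $F^0F_0\in\kk^\times\id_\unit$. In \cite{Yad}, the composites $m\Delta$ and $F_2F^2$ may be nonzero multiples of the identity. Rescaling the comultiplication and counit reduces that convention to ours.

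For $b:V\ot X\to\unit$, put
\[F[b]:=F^0\,F(b)\,F_2(V,X):FV\ot FX\to\unit .\]
By \cite[Theorem~2 and Corollary~5]{DP}, $F[b]$ is perfect if $b$ is, and $F(\unit)$ is a Frobenius algebra with form $F^0$ and copairing $d=F^2(\unit,\unit)F_0$. The first axiom for $(\unit,\unit,Y')$ gives $F^2(\unit,Y')=(F\unit\ot F_2(\unit,Y'))(d\ot FY')$. Inserting this in the second axiom for $(Y,\unit,Y')$ gives
\begin{equation}\label{eq:F2F2}
F^2(Y,Y')\,F_2(Y,Y')=(F_2(Y,\unit)\ot F_2(\unit,Y'))(FY\ot d\ot FY').
\end{equation}

\subsection{Pivotal categories and functors}
Let $\fp_X:X\to\lv\,\lv X$ be a pivotal structure. We take $\lv X$ as the right dual of $X$, with $\tev_X=\ev_{\lv X}(\fp_X\ot\lv X)$. As in \cite{BD}, we encode $\fp$ by a rotation of pairings. Given $b:V\ot X\to\unit$, let $b^\flat:V\to\lv X$ be defined by $b=\ev_X(b^\flat\ot X)$, and set
\[\rot(b):=\tev_X(X\ot b^\flat):X\ot V\to\unit .\]
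Rotation preserves perfect pairings, and naturality of $\fp$ gives
\begin{equation}\label{eq:rotnat}
\rot(b\,(f\ot g))=\rot(b)\,(g\ot f).
\end{equation}
A Frobenius algebra is \emph{symmetric} if $\rot(\nu m)=\nu m$. A Frobenius monoidal functor $F$ between pivotal categories is \emph{pivotal} if
\[\lv\zeta_X\;\fp_{FX}=\zeta_{\lv X}\,F(\fp_X)\quad\text{for all }X,\qquad\text{where }\zeta_X:=F[\ev_X]^\flat .\]
These are the definitions of \cite[\S2]{Yad}, rewritten in the present notation.

\begin{lemma}\label{lem:rot}
$F$ is pivotal if and only if $\rot(F[b])=F[\rot(b)]$ for all pairings $b$. It suffices to check this for the pairings $b=\ev_X$.
\end{lemma}
\begin{proof}
Every $b$ equals $\ev_X(b^\flat\ot X)$, so \eqref{eq:rotnat} and naturality of $F_2$ reduce the equation to the case $b=\ev_X$. Now $\rot(F[\ev_X])=\ev_{\lv FX}(\fp_{FX}\ot\zeta_X)$ and $F[\rot(\ev_X)]=F[\ev_{\lv X}](F\fp_X\ot F(\lv X))$. Applying $(-)^\flat$ to these gives $\lv\zeta_X\,\fp_{FX}$ and $\zeta_{\lv X}F(\fp_X)$, respectively.
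\end{proof}

Taking $b=\id_\unit$ shows that $F(\unit)$ is symmetric whenever $F$ is pivotal.

\subsection{Adjunctions}
Let $U:\C\to\D$ be strong monoidal, with right adjoint $R$, unit $\eta$ and counit $\varepsilon$. The \emph{adjunct} of $f:W\to RY$ is $\varepsilon_YU(f)$. The canonical monoidal structure of $R$ consists of $R_0=\eta_\unit$ and the morphisms $R_2(Y,Y')$ with adjunct $\varepsilon_Y\ot\varepsilon_{Y'}$. The \emph{coHopf operators}
\begin{align*}
h^l_{Y,X}&=R_2(Y,UX)(RY\ot\eta_X):RY\ot X\to R(Y\ot UX),\\
h^r_{X,Y}&=R_2(UX,Y)(\eta_X\ot RY):X\ot RY\to R(UX\ot Y)
\end{align*}
have adjuncts $\varepsilon_Y\ot UX$ and $UX\ot\varepsilon_Y$. The adjunction is \emph{coHopf} if they are invertible. This is automatic when $\C$ and $\D$ are rigid \cite[Proposition~3.5]{BLV}. Comparing adjuncts shows that $h^l_{Y,\unit}=\id$ and
\begin{equation}\label{eq:h}
h^l_{UW,X}(h^l_{\unit,W}\ot X)=h^l_{\unit,W\ot X},\qquad R(Y\ot\varepsilon_{Y'})\,h^l_{Y,RY'}=R_2(Y,Y').
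\end{equation}

Suppose that also $R\dashv U$, with unit $\iota$ and counit $e$. Then $R$ is comonoidal, with
\begin{equation}\label{eq:R^2}
R^2(Y,Y')=e_{RY\ot RY'}\,R(\iota_Y\ot\iota_{Y'}),\qquad R^0=e_\unit .
\end{equation}
The \emph{Hopf operators} are $H^l_{Y,X}=(RY\ot e_X)R^2(Y,UX)=e_{RY\ot X}R(\iota_Y\ot UX)$ and its mirror image $H^r_{X,Y}$. We will use the following result.

\begin{theorem}[{\cite[Theorems A and B]{FLP1}}]\label{thm:FLP}
If $H^l$ and $h^l$ are mutually inverse, then $(R,R_2,R_0,R^2,R^0)$ is Frobenius monoidal. If $H^r$ and $h^r$ are mutually inverse as well, then $R$ lifts, with the same structure morphisms, to a braided Frobenius monoidal functor $\Z(\D)\to\Z(\C)$. \qed
\end{theorem}

\subsection{The algebra $R(\unit)$ and the Drinfeld center}\label{subsec:center}
From now on we write
\[A=R(\unit),\qquad m=R_2(\unit,\unit),\qquad u=R_0,\qquad \pi=\varepsilon_\unit:UA\to\unit .\]
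Thus $\pi\,Um=\pi\ot\pi$ and $\pi\,Uu=\id$. If the adjunction is coHopf, then
\begin{equation}\label{eq:hat}
\C(W,A\ot X)\to\D(UW,UX),\qquad f\mapsto\widehat f:=(\pi\ot UX)\,Uf
\end{equation}
is bijective, since $\widehat f$ is the adjunct of $h^l_{\unit,X}f$. The isomorphism $\sigma_X=(h^l_{\unit,X})^{-1}h^r_{X,\unit}:X\ot A\to A\ot X$ is characterized by $\widehat{\sigma_X}=UX\ot\pi$. It is a half-braiding, and it makes $A$ a commutative algebra in the Drinfeld center $\Z(\C)$ \cite[Corollary~6.7]{BLV}. In particular,
\begin{equation}\label{eq:sigma}
\sigma_X(X\ot m)=(m\ot X)(A\ot\sigma_X)(\sigma_X\ot A),\qquad\sigma_X(X\ot u)=u\ot X .
\end{equation}

We call $\nu:A\to\unit$ \emph{central} if $(\nu\ot X)\sigma_X=X\ot\nu$ for all $X$. Likewise, $d:\unit\to A\ot A$ is \emph{central} if $(A\ot\sigma_X)(\sigma_X\ot A)(X\ot d)=d\ot X$ for all $X$.

\begin{lemma}\label{lem:central}
A Frobenius form $\nu$ on $A$ is central if and only if its copairing $d$ is. Hence the Frobenius structures on the algebra $(A,\sigma)$ in $\Z(\C)$ correspond to the central Frobenius forms on $A$.
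\end{lemma}
\begin{proof}
Put $t=(\nu\ot X)\sigma_X$ and $d'=(A\ot\sigma_X)(\sigma_X\ot A)(X\ot d)$. Suppose that $d'=d\ot X$. Composing with $\nu\ot A\ot X$ gives $\sigma_X(t\ot A)(X\ot d)=u\ot X=\sigma_X(X\ot u)$. Hence $(t\ot A)(X\ot d)=X\ot u=(X\ot\nu\ot A)(X\ot d)$, and the snake relation gives $t=X\ot\nu$.

Conversely, suppose that $t=X\ot\nu$. By \eqref{eq:sigma}, $(\nu m\ot X)(A\ot\sigma_X)(\sigma_X\ot A)=X\ot\nu m$. Therefore
\[(\nu m\ot A\ot X)(A\ot d')\,\sigma_X=\sigma_X\,(X\ot\nu m\ot A)(X\ot A\ot d)=\sigma_X .\]
So $(\nu m\ot A\ot X)(A\ot d')=\id$, and the snake relation gives $d'=d\ot X$.
\end{proof}

\section{Frobenius monoidal structures on the right adjoint}\label{sec:main}

We treat plain Frobenius monoidal structures in Section~\ref{subsec:frob}, after constructing the required second adjunction in Section~\ref{subsec:prel}. The remaining rows of Theorem~\ref{thm:intro1} occupy Sections~\ref{subsec:sep}--\ref{subsec:ribbon}.

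\subsection{Preliminaries}\label{subsec:prel}

\begin{condition}\label{cond:main}
$U:\C\to\D$ is strong monoidal, $U\dashv R$ is coHopf, and at least one of {\upshape(A), (B), (C)} in Theorem~\ref{thm:intro1} holds.
\end{condition}

Let $U\dashv R$ be coHopf. A natural transformation $e:RU\to\id_\C$ defines maps
\[\Phi^e_{Y,X}:\D(Y,UX)\to\C(RY,X),\qquad g\mapsto e_X\,R(g),\]
and $e$ is the counit of an adjunction $R\dashv U$ exactly when they are all bijective. For $\nu:A\to\unit$ we put
\[e^\nu_X:=(\nu\ot X)(h^l_{\unit,X})^{-1},\qquad\Phi^\nu:=\Phi^{e^\nu}.\]

For $f:W\to A\ot X$ we have $R(\widehat f)\,h^l_{\unit,W}=h^l_{\unit,X}(m\ot X)(A\ot f)$, because both sides have adjunct $\pi\ot\widehat f$. In view of \eqref{eq:hat}, it follows that $\Phi^e_{UW,X}$ is bijective if and only if the map
\begin{equation}\label{eq:free}
\C(W,A\ot X)\to\C(A\ot W,X),\qquad f\mapsto e_X\,h^l_{\unit,X}\,(m\ot X)(A\ot f)
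\end{equation}
is bijective.

\begin{lemma}\label{lem:free}
Let $U\dashv R$ be coHopf and let $\nu$ be a Frobenius form on $A$. Then $\Phi^\nu_{Y,X}$ is bijective for all $X$ in each of the following cases:
\begin{enumerate}
\item[\upshape(a)] $Y=UW$ for some $W\in\C$;
\item[\upshape(b)] $\D$ is abelian, and both $\varepsilon_Y$ and $\varepsilon_Z$ are epic, where $Z=\ker\varepsilon_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $e=e^\nu$, the map \eqref{eq:free} is $f\mapsto(\nu m\ot X)(A\ot f)$. It is bijective because $\nu m$ is perfect.

(b) This is the usual descent argument. Let $g:URY\to Y'$ satisfy $g\,\varepsilon_{URY}=g\,UR(\varepsilon_Y)$. For any $k:Z\to URY$ we have
\[g\,k\,\varepsilon_Z=g\,\varepsilon_{URY}\,UR(k)=g\,UR(\varepsilon_Yk).\]
The right side is the same for the inclusion and for $k=0$. Since $\varepsilon_Z$ is epic, $g$ vanishes on $Z$. Thus $\varepsilon_Y$ is the coequalizer of the pair $\varepsilon_{URY},UR(\varepsilon_Y):URURY\rightrightarrows URY$. As for any adjunction, $R$ sends this diagram to a split coequalizer. So both $\D(-,UX)$ and $\C(R-,X)$ send it to an equalizer, and (b) follows from (a).
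\end{proof}

The next lemma replaces faithfulness in case (C). For finite tensor categories it reflects the decomposition of an exact module category into indecomposable ones \cite{EO}. Its second step is modelled on \cite[Proposition~1.17]{DM}.

\begin{lemma}\label{lem:split}
Assume {\upshape(C)}, and let $\N$ be the class of $Q\in\D$ such that $\D(UW,Q)=0$ for all $W\in\C$.
\begin{enumerate}
\item[\upshape(a)] $\D(Q,UW)=0$ for all $Q\in\N$ and $W\in\C$.
\item[\upshape(b)] If $S$ is a subquotient of some $UW$, then $\varepsilon_S$ is epic.
\item[\upshape(c)] Every $Y\in\D$ is the direct sum of $Y_0:=\operatorname{im}\varepsilon_Y$ and an object of $\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\D$ is rigid, its tensor product and its duality functors are exact. Also, $U$ preserves duals.

\emph{Step 1.} We have $Q\in\N$ if and only if $\varepsilon_Q=0$. If $q:Y\to Q$ is epic, then so is $UR(q)$, because $R$ and the left adjoint $U$ preserve epimorphisms. As $\varepsilon_Q\,UR(q)=q\,\varepsilon_Y$, the class $\N$ is closed under quotients and contains every $\operatorname{coker}\varepsilon_Y$. It is clearly closed under subobjects. It is closed under $UW\ot-$, since $\D(UW',UW\ot Q)\cong\D(U(\lv W\ot W'),Q)$.

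\emph{Step 2.} Let $Q\in\N$, and let $I\subset\unit$ be the image of a morphism $Q\to\unit$. Then $I\in\N$. The dual $\unit\to I^\vee$ of the inclusion is epic, so $I^\vee\ot I$ is a quotient of $I$ and lies in $\N$. Since $\unit=U\unit$, we get $\tcoev_I=0$, and so $I=0$. Thus $\D(Q,\unit)=0$ for all $Q\in\N$. Now $\D(Q,UW)\cong\D(U(\lv W)\ot Q,\unit)=0$, which is (a). Dualizing (a) shows that $\N$ is closed under left and right duals.

\emph{Step 3.} Let $S\subset UW$ and $Q\in\N$. Then $S\ot Q^\vee$ is a subobject of $UW\ot Q^\vee\in\N$, so $\D(S,Q)\cong\D(S\ot Q^\vee,\unit)=0$. Hence no nonzero subquotient of $UW$ lies in $\N$. Applying this to cokernels of counits gives (b).

\emph{Step 4.} Take left duals in the exact sequence $UR(Y^\vee)\to Y^\vee\to\operatorname{coker}\varepsilon_{Y^\vee}\to0$. This gives an exact sequence $0\to Q\to Y\to UW$ with $Q\in\N$. The objects $Y_0\cap Q$ and $Y/(Y_0+Q)$ lie in $\N$ by Step~1, and they are subquotients of $URY$ and $UW$, respectively. By Step~3 both vanish, which proves (c).
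\end{proof}

The following proposition is the key step. Under (A), it replaces an arbitrary adjunction $R\dashv U$ by one adapted to the tensor product.

\begin{proposition}\label{prop:key}
Suppose that Condition~\ref{cond:main} holds.
\begin{enumerate}
\item[\upshape(a)] For every Frobenius form $\nu$ on $A$, the transformation $e^\nu$ is the counit of an adjunction $R\dashv U$.
\item[\upshape(b)] If {\upshape(A)} holds and $A$ is dualizable, then $A$ has a Frobenius form.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Assume (A), and let $e$ be the counit of some adjunction $R\dashv U$. For $X\in\C$, let $\tau_X:UX\to UX$ be the morphism with $e_XR(\tau_X)=e^\nu_X$. Then
\[\Phi^\nu_{Y,X}(g)=\Phi^e_{Y,X}(\tau_X\,g)\qquad\text{for all }g:Y\to UX .\]
For $Y=UX$, both $\Phi^e_{Y,X}$ and $\Phi^\nu_{Y,X}$ are bijective, the latter by Lemma~\ref{lem:free}(a). So left multiplication by $\tau_X$ is a bijection of the monoid $\D(UX,UX)$, and $\tau_X$ is invertible. The displayed formula now shows that $\Phi^\nu_{Y,X}$ is bijective for every $Y$.

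Assume (B). As $R$ is faithful, every component of $\varepsilon$ is epic, and Lemma~\ref{lem:free}(b) applies to all $Y$.

Assume (C). By Lemma~\ref{lem:split}(b), Lemma~\ref{lem:free}(b) applies to $Y_0$. By Lemma~\ref{lem:split}(a) and (c), the inclusion $Y_0\to Y$ induces bijections $\D(Y,UX)\to\D(Y_0,UX)$ and $\D(UW,Y_0)\to\D(UW,Y)$. The latter say that $RY_0\to RY$ is invertible. Hence $\Phi^\nu_{Y,X}$ is bijective.

(b) Let $e$ be the counit of an adjunction $R\dashv U$, and put $\nu=e_\unit$. The natural bijections \eqref{eq:free} show that $A\ot-$ is left adjoint to itself. If $A$ has a left dual, then $\lv A\ot-$ is another left adjoint of $A\ot-$, so $\lv A\cong A$ and $A$ is its own right dual. We may therefore assume that $A$ has a right dual. Write $\nu m=\tev_A(A\ot j)$ with $j:A\to A^\vee$. For $X=\unit$, the bijection \eqref{eq:free} is the composite
\[\C(W,A)\xrightarrow{\;j\circ-\;}\C(W,A^\vee)\cong\C(A\ot W,\unit).\]
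By the Yoneda lemma $j$ is invertible, so $\nu m$ is perfect.
\end{proof}

\subsection{Frobenius case}\label{subsec:frob}

\begin{theorem}\label{thm:frob}
Suppose that Condition~\ref{cond:main} holds. Then $(R^2,R^0)\mapsto R^0$ is a bijection from the Frobenius monoidal structures extending $(R,R_2,R_0)$ to the Frobenius forms on $A$. Under {\upshape(A)}, such structures exist if and only if $A$ is dualizable.
\end{theorem}
\begin{proof}
Let $\nu$ be a Frobenius form. By Proposition~\ref{prop:key}(a), $e=e^\nu$ is the counit of an adjunction $R\dashv U$. Let $\iota$ be its unit, and define $R^2$ and $R^0=\nu$ by \eqref{eq:R^2}. The first identity in \eqref{eq:h} gives $e_{W\ot X}\,h^l_{UW,X}=e_W\ot X$. Using naturality of $h^l$, we obtain
\begin{equation}\label{eq:Hh}
H^l_{Y,X}\,h^l_{Y,X}=e_{RY\ot X}\,h^l_{URY,X}\,(R\iota_Y\ot X)=(e_{RY}\,R\iota_Y)\ot X=\id .
\end{equation}
Since $h^l$ is invertible, $H^l$ is its inverse. By Theorem~\ref{thm:FLP}, $R$ is Frobenius monoidal.

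Now let $(\bar R^2,\nu)$ be any Frobenius monoidal structure with the same counit. By \eqref{eq:F2F2}, $\bar R^2R_2$ depends only on $\nu$. The invertible morphism $h^l_{Y,X}$ factors through $R_2(Y,UX)$, so $\bar R^2(Y,UX)=R^2(Y,UX)$. Naturality and $e_{RY'}R\iota_{Y'}=\id$ give
\[\bar R^2(Y,Y')=(RY\ot e_{RY'})\,\bar R^2(Y,URY')\,R(Y\ot\iota_{Y'}),\]
and likewise for $R^2$. Hence $\bar R^2=R^2$.

The last assertion follows from Proposition~\ref{prop:key}(b), since Frobenius algebras are self-dual.
\end{proof}

For rigid $\D$, hypothesis (A) is necessary. For finite tensor categories this is in \cite{JY}.

\begin{lemma}\label{lem:necessary}
If $U\dashv R$ is coHopf, $\D$ is rigid and $R$ is Frobenius monoidal, then {\upshape(A)} holds.
\end{lemma}
\begin{proof}
The perfect pairings $R[\tev_Y]$ make $R(Y^\vee)$ a right dual of $RY$, naturally in $Y$. So there are natural bijections
\[\D(Y,UX)\cong\D(\unit,Y^\vee\ot UX)\cong\C(\unit,R(Y^\vee\ot UX))\cong\C(\unit,R(Y^\vee)\ot X)\cong\C(RY,X).\qedhere\]
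\end{proof}

\subsection{Separable and special case}\label{subsec:sep}

We first show that separability of $A$ in $\C$ already produces a Frobenius structure in $\Z(\C)$. The argument imitates the proof that a semisimple Hopf algebra is unimodular. The use of the trace form is familiar from symmetric monoidal categories; see \cite{San}. For separable fusion categories, compare \cite[Theorem~3.23]{JY}.

\begin{proposition}\label{prop:sep}
Let $U\dashv R$ be coHopf, and suppose that $A$ is dualizable and separable as an algebra in $\C$. Then $A$ has exactly one Frobenius form making it separable Frobenius, and this form is central.
\end{proposition}
\begin{proof}
Let $d$ satisfy \eqref{eq:casimir} and $md=u$. Define $i,i':\unit\to UA$ by $i=(\pi\ot UA)\,Ud$ and $i'=(UA\ot\pi)\,Ud$. Then $\pi i=\pi i'=\pi\,U(md)=\id$. Apply $U$ to \eqref{eq:casimir} and compose with $\pi\ot UA$, respectively with $UA\ot\pi$. This gives
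\begin{equation}\label{eq:integral}
Um\,(i\ot UA)=i\pi,\qquad Um\,(UA\ot i')=i'\pi .
\end{equation}
Hence $i=Um\,(i\ot i')=i'$. This computation remains valid when $i$ and $i'$ come from two different choices of $d$. Since $i=\widehat d$, it follows that $d$ is unique. So there is at most one separable Frobenius form.

Fix $X\in\C$ and put $j=U\sigma_X\,(UX\ot i)$, so that $(\pi\ot UX)j=\id$. Apply $U$ to the first identity in \eqref{eq:sigma} and precompose with $UX\ot UA\ot i$. By \eqref{eq:integral}, we get
\[(Um\ot UX)(UA\ot j)\,U\sigma_X=j\,(UX\ot\pi)=j\,(\pi\ot UX)\,U\sigma_X .\]
Cancel $U\sigma_X$ and precompose with $i\ot UX$. Using \eqref{eq:integral} again,
\begin{equation}\label{eq:j}
j=(Um\ot UX)(i\ot j)=(i\pi\ot UX)\,j=i\ot UX .
\end{equation}
The two ends of \eqref{eq:j} are the images under \eqref{eq:hat} of $(A\ot\sigma_X)(\sigma_X\ot A)(X\ot d)$ and of $d\ot X$. Thus $d$ is central.

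It remains to find $\nu$ such that $d$ is a copairing for $\nu m$; it is then central by Lemma~\ref{lem:central}. Reversing the tensor products if necessary, assume that $A$ has a left dual $V$. Set
\[\nu:=\ev_A\;\sigma_V^{-1}\,(m\ot V)(A\ot\coev_A).\]
By \eqref{eq:integral}, \eqref{eq:j} and the snake relation,
\begin{align*}
U\nu\;i&=U\ev_A\;U\sigma_V^{-1}\,(i\ot UV)(\pi\ot UV)\,U\coev_A\\
&=U\ev_A\,(UV\ot i)(\pi\ot UV)\,U\coev_A=\pi i=\id .
\end{align*}
The adjuncts of $(A\ot\nu)d$ and $(\nu\ot A)d$ are $U\nu\,i$ and $U\nu\,i'$, so both morphisms equal $u$. Together with \eqref{eq:casimir}, this yields the snake relations for $\nu m$ and $d$.
\end{proof}

\begin{theorem}\label{thm:sep}
Suppose that Condition~\ref{cond:main} holds.
\begin{enumerate}
\item[\upshape(a)] Let $R$ be faithful. Then $R$ is separable Frobenius if and only if $A$ is dualizable and separable. For $\kk$-linear $\C$, the functor $R$ is special Frobenius if and only if $A$ is.
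\item[\upshape(b)] If $\D$ is rigid and $R$ is separable Frobenius, then $R$ is faithful.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:frob}, every Frobenius monoidal structure on $R$ is given by \eqref{eq:R^2} with $e=e^\nu$ for a Frobenius form $\nu$. We have $R^2(Y,Y')=H^l_{Y,RY'}R(Y\ot\iota_{Y'})$, so \eqref{eq:h} and \eqref{eq:Hh} give
\begin{equation}\label{eq:R2R2}
R_2(Y,Y')\,R^2(Y,Y')=R(Y\ot\varepsilon_{Y'}\iota_{Y'}),
\end{equation}
a formula which also appears in \cite[\S3.2]{Yad}.

(a) If $R$ is separable or special Frobenius, then so is $A=R(\unit)$. Conversely, let $A$ be dualizable and separable, and take $\nu$ from Proposition~\ref{prop:sep}. Since $md=u$, formula \eqref{eq:F2F2} and associativity of $R_2$ give $R_2R^2R_2=R_2$. The morphism $R_2(\unit,Y')$ is split epic, so $R(\varepsilon_{Y'}\iota_{Y'})=\id$ by \eqref{eq:R2R2}. Faithfulness gives $\varepsilon\iota=\id$, and then $R_2R^2=\id$ by \eqref{eq:R2R2}. The special case follows because $R^0R_0=\nu u$ and $\nu$ is the only separable Frobenius form.

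(b) By \eqref{eq:R2R2}, $R(Y^\vee\ot\varepsilon_Y\iota_Y)=\id$. Precompose with $R(\tcoev_Y)R_0$ and take adjuncts. This gives $(Y^\vee\ot\varepsilon_Y\iota_Y)\tcoev_Y=\tcoev_Y$, so $\varepsilon_Y\iota_Y=\id$. Hence every $\varepsilon_Y$ is epic, and $R$ is faithful.
\end{proof}

\subsection{Pivotal case}\label{subsec:piv}

\begin{theorem}\label{thm:piv}
Let $U:\C\to\D$ be a strong monoidal functor between pivotal categories. Suppose that its right adjoint $R$ is Frobenius monoidal, with $R^0=\nu$. Then any two of the following statements imply the third:
\[\text{\upshape(i) $U$ is pivotal;}\qquad\text{\upshape(ii) $R$ is pivotal;}\qquad\text{\upshape(iii) $\nu$ is central.}\]
Consequently, if $U$ is any pivotal functor satisfying Condition~\ref{cond:main}, then $R$ is pivotal Frobenius if and only if $(A,\sigma)$ is a Frobenius algebra in $\Z(\C)$.
\end{theorem}
\begin{proof}
Let $X\in\C$ and $V=\lv X$. As $U(\tev_X)$ is perfect, there is a unique $\kappa_X:UX\to UX$ with
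\[\rot(U\ev_X)=U(\tev_X)\,(\kappa_X\ot UV).\]
By Lemma~\ref{lem:rot}, (i) holds if and only if every $\kappa_X$ is the identity. Put $s_X=(h^l_{\unit,X})^{-1}R(\kappa_X)\,h^r_{X,\unit}$, so that $\widehat{s_X}=\kappa_X\ot\pi$. We claim that
\begin{equation}\label{eq:claim}
R\text{ is pivotal}\iff(\nu\ot X)\,s_X=X\ot\nu\ \text{ for all }X\in\C .
\end{equation}

For $g:UW\to\unit$, set $T(g)=\nu\,R(g)\,\eta_W:W\to\unit$. Then $T(g\,Uf)=T(g)f$ and $T(\pi)=\nu$. For pairings $b:Y\ot Y'\to\unit$ and $g:UW\ot UX\to\unit$, the definition of $R_2$ gives
\[R[b]=T(b\,(\varepsilon_Y\ot\varepsilon_{Y'})),\qquad T(g)=R[g]\,(\eta_W\ot\eta_X).\]
By Lemma~\ref{lem:rot} and \eqref{eq:rotnat}, $R$ is therefore pivotal if and only if
\begin{equation}\label{eq:T}
T(\rot(g))=\rot(T(g))\qquad\text{for all }g:UW\ot UX\to\unit .
\end{equation}
Consider $g_X:=\pi\ot U\ev_X:U(A\ot V)\ot UX\to\unit$. Since $U\ev_X$ is perfect and \eqref{eq:hat} is bijective, every $g$ as in \eqref{eq:T} equals $g_X(Uk\ot UX)$ for some $k:W\to A\ot V$. By \eqref{eq:rotnat}, it suffices to test \eqref{eq:T} on the pairings $g_X$.

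On the one hand, $T(g_X)=\nu\ot\ev_X$, so
\[\rot(T(g_X))=\tev_X\,(X\ot\nu\ot V).\]
On the other hand, $\rot(g_X)=U(\tev_X)(\kappa_X\ot\pi\ot UV)=\pi\,U\big((A\ot\tev_X)(s_X\ot V)\big)$, so
\[T(\rot(g_X))=\tev_X\,\big((\nu\ot X)s_X\ot V\big).\]
As $\tev_X$ is perfect, this proves \eqref{eq:claim}.

If (i) holds, then $s_X=\sigma_X$, and \eqref{eq:claim} says that (ii) and (iii) are equivalent. If (ii) and (iii) hold, then $(\nu\ot X)s_X=(\nu\ot X)\sigma_X$, that is, $\Phi^\nu(\kappa_X)=\Phi^\nu(\id_{UX})$. By Lemma~\ref{lem:free}(a), $\kappa_X=\id$. The last assertion now follows from Theorem~\ref{thm:frob} and Lemma~\ref{lem:central}.
\end{proof}

\begin{corollary}\label{cor:piv}
Let $U$ be a pivotal functor satisfying Condition~\ref{cond:main}.
\begin{enumerate}
\item[\upshape(a)] If $A$ is a separable algebra, then $R$ is pivotal Frobenius.
\item[\upshape(b)] If $R$ is pivotal Frobenius, then it lifts to a braided pivotal Frobenius monoidal functor $\Z(\D)\to\Z(\C)$.
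\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) combines Proposition~\ref{prop:sep} and Theorem~\ref{thm:piv}. In (b), $\nu=R^0$ is central, which means that $e^\nu_X=(X\ot\nu)(h^r_{X,\unit})^{-1}$. So the mirror image of \eqref{eq:Hh} holds as well, and Theorem~\ref{thm:FLP} provides the lift. It is pivotal by Lemma~\ref{lem:rot}, since rotation in a Drinfeld center is computed in the underlying category.
\end{proof}

We now show that centrality cannot be weakened to symmetry. The computation does not use Theorem~\ref{thm:piv}.

\begin{example}\label{ex:counter}
Let $\operatorname{char}\kk\neq2$, and let $K$ be the group algebra of $\langle g_1,g_2\rangle\cong(\mathbb Z/2)^2$. Let $H$ be generated by $K$ and $x_1,x_2$, with
\[x_ix_j=-x_jx_i,\qquad g_ix_j=-x_jg_i,\qquad\Delta(x_i)=x_i\ot1+g_i\ot x_i\qquad(i,j\in\{1,2\}).\]
This is a $16$-dimensional Hopf algebra, with $S(x_i)=-g_ix_i$. It is free over $K$ with basis $1,x_1,x_2$ and $w=x_1x_2$, and
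\[\Delta(w)=w\ot1-g_2x_1\ot x_2+g_1x_2\ot x_1+g_1g_2\ot w .\]

Let $\C$ and $\D$ be the categories of finite-dimensional modules over $H$ and $K$. Since $S^2$ is conjugation by $g_1$, this element defines pivotal structures on both, with $\rot(b)(x\ot v)=b(v\ot g_1x)$. The restriction functor $U:\C\to\D$ is pivotal. Its right adjoint $R=\Hom_K(H,-)$ is exact and faithful, with
\[(hf)(h')=f(h'h),\qquad R_2(f\ot f')(h)=f(h_{(1)})\ot f'(h_{(2)}).\]
So all hypotheses of \cite[Theorem~1.1]{Yad} hold. Since $wx_i=0$ and $wg_i=g_iw$, the formula $\nu(f)=f(w)$ defines a morphism $\nu:A\to\unit$.

Let $\chi$ be a character of $K$, put $\chi_i=\chi(g_i)=\pm1$, and let $b:\kk_\chi\ot\kk_\chi\to\kk$ be multiplication. Then $\rot(b)=\chi_1b$. The pairing $B_\chi=\nu\,R(b)\,R_2$ on $R(\kk_\chi)$ is
\[B_\chi(f\ot f')=f(w)f'(1)-\chi_2\,f(x_1)f'(x_2)+\chi_1\,f(x_2)f'(x_1)+\chi_1\chi_2\,f(1)f'(w).\]
It is nondegenerate. The function $g_1f$ agrees with $\chi_1f$ at $1$ and $w$, and with $-\chi_1f$ at $x_1$ and $x_2$. Substituting, we find
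\[\rot(B_\chi)=\chi_2\,B_\chi .\]

For trivial $\chi$, this says that $A$ is a symmetric Frobenius algebra with form $\nu$. In particular $\C(A,\unit)\cong\C(\unit,A)\cong\kk$. So any Frobenius monoidal structure on $R$ has $R^0=\lambda\nu$ with $\lambda\in\kk^\times$, and then
\[R[\rot(b)]=\chi_1\lambda B_\chi,\qquad\rot(R[b])=\chi_2\lambda B_\chi .\]
These differ for $(\chi_1,\chi_2)=(1,-1)$. By Lemma~\ref{lem:rot}, \emph{$R$ is not pivotal}. For this $\chi$, the same formulas show that $R$ sends the symmetric Frobenius algebra $\kk\oplus\kk_\chi\cong\kk[\mathbb Z/2]$ to a Frobenius algebra that is not symmetric.
\end{example}

\begin{remark}
The proof of the pivotal case in \cite{Yad} rests on the last proposition of \cite[\S3.1]{Yad}, according to which every Frobenius form on $A$ is central. By Theorem~\ref{thm:piv}, the form in Example~\ref{ex:counter} is not. That compatibility with $h^l$ does not imply compatibility with $h^r$ was already observed in \cite{FLP1}, using the small quantum group of $\mathfrak{sl}_2$.
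\end{remark}

\subsection{Ribbon case}\label{subsec:ribbon}

A braided monoidal functor $F$ between ribbon categories is \emph{ribbon} if $F(\theta_X)=\theta_{FX}$ for all $X$, where $\theta$ is the twist. We write $c$ for the braidings.

\begin{theorem}\label{thm:ribbon}
Let $U$ be a ribbon functor satisfying Condition~\ref{cond:main}. Then every Frobenius monoidal structure on $R$ is braided, cobraided, pivotal and ribbon. In particular, $R$ is ribbon Frobenius if and only if $A$ is Frobenius, and every Frobenius form on $A$ is symmetric.
\end{theorem}
\begin{proof}
The morphisms $R(c_{Y,Y'})R_2$ and $R_2\,c_{RY,RY'}$ have the same adjunct, because $U$ is braided and $c$ is natural. So $R$ is braided. By Theorem~\ref{thm:frob}, $R^2$ has the form \eqref{eq:R^2}, and the dual argument shows that $R$ is cobraided. The adjuncts of $R(\theta_Y)$ and $\theta_{RY}$ are $\theta_Y\varepsilon_Y$ and $\varepsilon_Y\theta_{URY}$. These agree, so $R$ is ribbon.

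Finally, $(\pi\ot UX)\,U(c_{X,A})=(\pi\ot UX)\,c_{UX,UA}=UX\ot\pi$, so $\sigma_X=c_{X,A}$. By naturality of $c$, every morphism $A\to\unit$ is central. The functor $U$ is pivotal, since the pivotal structure of a ribbon category is determined by its braiding and twist. By Theorem~\ref{thm:piv}, $R$ is pivotal, and hence $A$ is symmetric.
\end{proof}

\begin{remark}
The identification of $\sigma$ with a braiding of $\C$ only requires $U$ to factor through a braided functor to $\Z(\D)$ or its mirror. This holds for the functor $\Psi$ of \cite[Theorem~1.2]{Yad}. That application is therefore unaffected by Example~\ref{ex:counter}; see also the treatment of central functors in \cite{JY}.
\end{remark}

\section{Application to rigid categories and Hopf algebras}\label{sec:application}

\subsection{Proof of Theorem~\ref{thm:intro2}}
By rigidity, $U\dashv R$ is coHopf and $A$ is dualizable. The first assertion follows from Theorem~\ref{thm:frob} and Lemma~\ref{lem:necessary}.

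Now let $\C,\D$ be abelian. If $R$ is Frobenius monoidal, then it has adjoints on both sides, so it is exact. If $R$ is exact, then (C) holds. Hence (i) and (iii) follow from Theorems~\ref{thm:frob} and~\ref{thm:piv}. For (ii), note that (A) holds if $R$ is separable Frobenius, and (B) holds if $R$ is faithful. In both directions, Theorem~\ref{thm:sep} applies. \qed

\subsection{Proof of Theorem~\ref{thm:intro3}}
Let $\C$ and $\D$ be the categories of all left modules over $H$ and $K$, let $U$ be restriction, and let $R=\Hom_K(H,-)$. To say that $K\subset H$ is a Frobenius extension is to say that $R\cong H\ot_K-$, which is (A). In particular, $R$ preserves colimits, so $H$ is a finitely generated projective left $K$-module. Thus $A=\Hom_K(H,\kk)$ is finite-dimensional, and hence dualizable in $\C$.

The adjunction is coHopf, as noted in \cite{FLP2}. Indeed, let $X_0$ be the vector space $X$ with trivial action. Then $h^l_{Y,X}$ is the canonical isomorphism $RY\ot X\cong\Hom_K(H,Y\ot X_0)$ followed by the map
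\[F\mapsto\big(h\mapsto(1\ot h_{(2)})F(h_{(1)})\big).\]
This map has the inverse $G\mapsto\big(h\mapsto(1\ot S^{-1}h_{(2)})G(h_{(1)})\big)$. The operator $h^r$ is treated in the same way, using $S$. By Theorem~\ref{thm:frob}, $R\cong H\ot_K-$ is Frobenius monoidal.

For the second assertion, let $\epsilon$ be the counit of $H$, and put $K^+=K\cap\ker\epsilon$ and $\overline H=H/HK^+$. By the definition of right integral type \cite[Definition~1.10]{FMS}, it suffices to find $\lambda\in\overline H^*$ and $\Lambda\in H$ such that, for all $h\in H$ and $k\in K$,
\begin{equation}\label{eq:inttype}
\lambda(\overline{h_{(1)}})\,\overline{h_{(2)}}=\lambda(\overline h)\,\overline 1,\qquad\lambda(\overline{\Lambda h})=\epsilon(h),\qquad\lambda(\overline{kh})=\epsilon(k)\lambda(\overline h).
\end{equation}

Choose a Frobenius form $\nu$ on $A$. By uniqueness of left adjoints, we may identify $R$ with $H\ot_K-$ in such a way that $e^\nu_X(h\ot x)=hx$ and $\iota_Y(y)=1\ot y$. Then $H^l_{Y,X}(h\ot(y\ot x))=(h_{(1)}\ot y)\ot h_{(2)}x$. By naturality, there are a $K$-bimodule map $\tr:H\to K$ and an element $\sum_ia_i\ot b_i\in H\ot_KH$ with
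\[\varepsilon_Y(h\ot y)=\tr(h)y,\qquad\eta_X(x)=\textstyle\sum_ia_i\ot b_ix .\]
One triangle identity reads $\sum_ia_i\tr(b_ih)=h$. Since $H^l=(h^l)^{-1}$ by \eqref{eq:Hh}, we have $\varepsilon_{Y\ot UX}=(\varepsilon_Y\ot UX)\,U(H^l_{Y,X})$. For $Y=K$ and $X=H$, this gives $\Delta(\tr h)=\tr(h_{(1)})\ot h_{(2)}$, and hence $\tr(h)=\epsilon(\tr h_{(1)})\,h_{(2)}$.

Set $\lambda(\overline h)=\epsilon(\tr h)$ and $\Lambda=\sum_i\epsilon(a_i)b_i$. Because $\tr$ is a bimodule map, $\lambda$ is well defined and satisfies the third identity of \eqref{eq:inttype}. The first identity is the image in $\overline H$ of the last formula for $\tr(h)$. The second follows by applying $\epsilon$ to the triangle identity. \qed

\subsection{On the hypotheses}\label{subsec:sharp}
In each example below, $R(\unit)$ is the trivial algebra $\unit$, and yet $R$ is not Frobenius monoidal.

\begin{example}[The coHopf condition is needed]
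Let $\C$ and $\D$ consist of the finite-dimensional vector spaces graded by $\mathbb N^2$ and $\mathbb N$, and let $U$ take the total degree. Then $(RY)_{i,j}=Y_{i+j}$ defines an exact, faithful, two-sided adjoint of $U$. If $R$ were Frobenius monoidal, \eqref{eq:F2F2} would make $R_2$ injective. But for $Y=\kk$ in degree $1$, we have $\dim(RY\ot RY)=4$ and $\dim R(Y\ot Y)=3$.
\end{example}

In the remaining examples, every object of $\C$ is a finite direct sum of copies of $\unit$. So the adjunctions are coHopf by additivity.

\begin{example}[The conditions on $R$ in (B) and (C) are needed]
Let $\operatorname{char}\kk=p>0$, and let $U$ be the inclusion of finite-dimensional vector spaces into finite-dimensional representations of $\mathbb Z/p$. Both categories are rigid and abelian. The functor $R$ of invariants is not exact, so Theorem~\ref{thm:intro2}(i) applies.
\end{example}

\begin{example}[Rigidity of $\D$ is needed in (C)]
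Let $\D$ be the abelian category of $\mathbb Z$-graded $\kk[x]$-modules, with $\deg x=1$ and tensor product over $\kk[x]$. Let $U=\kk[x]\ot-$ on finite-dimensional vector spaces. Then $R$ takes the part of degree $0$ and is exact. It sends the two mutually dual free modules generated in degrees $-1$ and $1$ to $\kk$ and $0$. So it does not preserve duals.
\end{example}

\begin{example}[$\D$ must be abelian in (B) and (C)]
Grade $P=\kk[x,y]$ by $\deg x=1$ and $\deg y=-1$. Each $P_n$ is free of rank one over $P_0=\kk[xy]$. Let $\C$ be the category of free $P_0$-modules of finite rank, let $\D$ be that of graded free $P$-modules of finite rank, and let $U=P\ot_{P_0}-$. Both categories are rigid, and $R$ takes the part of degree $0$. It is faithful because $P$ is a domain. It preserves epimorphisms, which in both categories are the maps with torsion cokernel. However, $R$ sends the duality between the free modules generated in degrees $\pm1$ to a multiple of the product $P_1\ot_{P_0}P_{-1}\to P_0$. This has image in $(xy)$, so it is not perfect.
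\end{example}

\begin{thebibliography}{FLP2}

\bibitem[Bal]{Bal} A.~Balan, \emph{On Hopf adjunctions, Hopf monads and Frobenius-type properties}, Appl. Categ. Structures \textbf{25} (2017); arXiv:1411.2236.

\bibitem[BD]{BD} M.~Boyarchenko and V.~Drinfeld, \emph{A duality formalism in the spirit of Grothendieck and Verdier}, Quantum Topol. \textbf{4} (2013).

\bibitem[BLV]{BLV} A.~Brugui\`eres, S.~Lack and A.~Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. \textbf{227} (2011).

\bibitem[DP]{DP} B.~Day and C.~Pastro, \emph{Note on Frobenius monoidal functors}, New York J. Math. \textbf{14} (2008).

\bibitem[DM]{DM} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[EO]{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004).

\bibitem[FMS]{FMS} D.~Fischman, S.~Montgomery and H.-J.~Schneider, \emph{Frobenius extensions of subalgebras of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{349} (1997).

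\bibitem[FLP1]{FLP1} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Frobenius monoidal functors from ambiadjunctions and their lifts to Drinfeld centers}, arXiv:2410.08702.

\bibitem[FLP2]{FLP2} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Frobenius monoidal functors induced by Frobenius extensions of Hopf algebras}, arXiv:2412.15056.

\bibitem[HZ]{HZ} S.~Halbig and T.~Zorman, \emph{Duality in monoidal categories}, arXiv:2301.03545.

\bibitem[JY]{JY} D.~Jaklitsch and H.~Yadav, \emph{$\otimes$-Frobenius functors and exact module categories}, arXiv:2501.16978.

\bibitem[San]{San} B.~Sanders, \emph{A characterization of finite \'etale morphisms in tensor triangular geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[Str]{Str} R.~Street, \emph{Frobenius monads and pseudomonoids}, J. Math. Phys. \textbf{45} (2004).

\bibitem[Yad]{Yad} H.~Yadav, \emph{Frobenius monoidal functors from (co)Hopf adjunctions}, arXiv:2209.15606.

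\end{thebibliography}

\end{document}
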